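\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\par\noindent{\bf Proof}\\}{\hfill$\blacksquare$\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\lb}{\mathbf{l}}

\begin{document}

\title{Dimension of smooth Hadamard orbits\\ through a Fourier matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mm(N)$ be the largest dimension of a smooth manifold of dephased complex
Hadamard matrices containing the Fourier matrix $F_N$. Tadej and \.Zyczkowski
bounded $\mm(N)$ by the defect $\dd(F_N)$ and obtained equality for prime powers.
We prove that $\mm(pq)=(p-1)(q-1)$, one half of the defect, for all distinct odd
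primes $p,q$. We also show that $\mm(2\cdot3^k)=(4k-1)3^{k-1}+1$ for $k\ge1$, and
we determine $\mm(12)$, $\mm(24)$ and $\mm(36)$. For every $N$ other than $6$ or a
prime power we obtain $\mm(N)<\frac45\dd(F_N)$; the single case $N=10$ uses a
published computer calculation. No constant below $\frac{11}{14}$ is possible here.
\end{abstract}

{\bf MSC-class:}\ \ 05B20, 15B34, 65T50, 58K05, 14L24

\section{Introduction}

An $N\times N$ matrix with unimodular entries and orthogonal rows is called a
{\sl complex Hadamard matrix}. It is {\sl dephased} if its first row and column
consist of ones. The basic example is the Fourier matrix
\[
 F=F_N=[\omega^{ij}]_{i,j\in\Z_N},\qquad \omega=e^{2\pi{\bf i}/N}.
\]
By a {\sl smooth orbit} through $F_N$ we mean a $C^1$ submanifold of the space of
matrices which contains $F_N$ and consists of dephased complex Hadamard matrices.
We study the following question.
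\smallskip

\noindent{\bf (*)} {\sl What is the largest dimension $\mm(N)$ of a smooth orbit
through $F_N$?}
\smallskip

It arises in the theory of commuting squares \cite{HN} and in that of mutually
unbiased bases \cite{Be}. Tadej and \.Zyczkowski \cite{TZ} solved the linearized
problem and obtained
\begin{equation}\label{defect}
 \mm(N)\ \le\ \dd(F_N)=\sum_{l=1}^{N-1}\big(\gcd(N,l)-1\big),
\end{equation}
with equality for prime powers. They pointed out that for a product of two primes
the {\sl defect} $\dd(F_{pq})=2(p-1)(q-1)$ is twice the dimension of the known
affine orbits \cite{Di}, and they left this gap open. For $N=6$ the defect turned
out to be the right answer: $\mm(6)=4$ follows from the work of Bondal and
Zhdanovskiy \cite{BZ6}, see also \cite{Sz,CT}.

Barros e S\'a and Bengtsson \cite{BB} found by computer that (\ref{defect}) is
strict for all remaining $N\le100$. They argued that $\mm(12)=13$ and conjectured
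a formula for $N=pq^2$. Recently Hopkins and Nicoara \cite{HN} proved that
$\mm(N)\le\dd(F_N)-1$ whenever $N$ is neither a prime power nor twice a prime.

Our main result answers (*) for two infinite series of sizes,
\[
 \mm(pq)=(p-1)(q-1)\quad(p\ne q\mbox{ odd primes}),\qquad
 \mm(2\cdot3^k)=(4k-1)3^{k-1}+1,
\]
and for $N=12,24,36$. In particular, no smooth orbit through $F_{pq}$ is larger
than the affine ones when $pq$ is odd. For general $N$ we show that the bound
(\ref{defect}) is either attained or too large by more than a fifth of its value.

The proof starts from the observation of Bondal and Zhdanovskiy \cite{BZ} that
Hadamard matrices are critical points of a potential. As in \cite{HN}, we
eliminate the variables fixed by the linearized equations. The tangent space of an
orbit is then a linear space of singular points of one homogeneous polynomial. A
convexity argument going back to Kempf \cite{Ke} bounds the dimension of such a
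space in terms of the monomials of this polynomial.

Section \ref{s2} introduces the reduced potential, and Section \ref{s3} computes
the coefficients we need. The convexity argument is given in Section \ref{s4}.
Section \ref{s5} contains the main theorems and the proofs of the upper bounds,
while the orbits attaining them are described in Section \ref{s6}. What remains
open is discussed in Section \ref{s7}. A calculation for $N=2p$ is deferred to
Appendix \ref{app}.

We regard matrices as functions on $\Z_N^2$. The entrywise product is written
$f\circ g$, or simply $fg$ when $F$ is not involved. Exponentials are entrywise,
and $\E f$ is the mean of the entries of $f$. For $u=(a,b)$ and $u'=(a',b')$ in
$\Z_N^2$ we put
\[
 e_u(i,j)=\omega^{ai+bj},\qquad \chi(u,u')=\omega^{ab'} .
\]
Euler's function is denoted by $\varphi$, and $I(V)$ is the ideal of polynomials
vanishing on a linear subspace $V$.

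\section{The reduced potential of a Fourier matrix}\label{s2}

\subsection{Definition of the reduced potential}

The linear bijection $f\mapsto(F\circ f)F^{-1}$ sends $e_u$ to a diagonal matrix
times a cyclic shift. Under it the normalized trace corresponds to $\E$, and the
matrix product corresponds to the product
\[
 e_u\star e_v=\chi(v,u)\,e_{u+v}.
\]
For a small complex matrix $R$ let $H=F\circ e^R$ and
\[
 \Phi(R)=\tfrac1N\log\det(HF^{-1})-\E R .
\]
The point $R$ is critical for $\Phi$ iff $H_{ij}[H^{-1}]_{ji}=1/N$ for all $i,j$.
This holds whenever $H$ is a complex Hadamard matrix.

Put $E_\xi=(\xi e^R)\star(e^R)^{\star(-1)}$. Then $\Phi'[\xi]=\E E_\xi-\E\xi$, and
the derivative of $E_\xi$ in a direction $\eta$ is $E_{\xi\eta}-E_\xi\star E_\eta$.
At a critical point we therefore have
\begin{equation}\label{second}
 \Phi''[\xi,\eta]=\E(\xi\eta)-\E(E_\xi\star E_\eta),
\end{equation}
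and, if $\xi,\eta,\zeta$ lie in the kernel of $\Phi''$,
\begin{equation}\label{third}
 \Phi'''[\xi,\eta,\zeta]=
 \E\big((E_\xi\star E_\eta+E_\eta\star E_\xi)\star E_\zeta\big)-2\,\E(\xi\eta\zeta).
\end{equation}

Call $u=(a,b)$ a {\bf mode} if $ab=0$, and a {\bf trivial} mode if $a=0$ or $b=0$.
At $R=0$ the form (\ref{second}) pairs $e_u$ only with $e_{-u}$, with value
$1-\omega^{-ab}$. Its kernel $K$ is thus spanned by the $e_u$ with $u$ a mode.
There are $\dd(F_N)$ nontrivial modes; let $K'$ be their span. Let $\pi$ be the
orthogonal projection onto $K$. By the implicit function theorem there is a unique
holomorphic germ $\rho:(K,0)\to(K^\perp,0)$ such that $\Phi'(x+\rho(x))$ vanishes
on $K^\perp$.

\begin{definition}
The {\bf reduced potential} of $F_N$ is $W(x)=\Phi(x+\rho(x))$, where
$x=\sum x_ue_u\in K$. Its homogeneous part of degree $k$ is denoted by $W_k$. Its
{\bf order} is the least $k$ with $W_k\neq0$, or $\infty$ if $W=0$.
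\end{definition}

The projection $\pi$ maps the small critical points of $\Phi$ onto those of $W$.
The function $\Phi$ is unchanged by adding constants to rows or columns, so $W$
does not depend on the trivial modes. Both $\Phi$ and $W$ are invariant under the
translations of $(i,j)$, under transposition, and under the dilations
$(i,j)\mapsto(\lambda i,\lambda^{-1}j)$, $\lambda\in\Z_N^*$. The translations act
on the coordinates $x_u$ by distinct characters. In particular, a monomial
$x_{u_1}\cdots x_{u_k}$ can occur in $W$ only if $u_1+\dots+u_k=0$.

\begin{lemma}\label{tangent}
If $W$ has order $k<\infty$, there is a complex subspace $V\subset K'$ of
dimension $\mm(N)$ on which $\nabla W_k=0$. Equivalently, $W_k\in I(V)^2$.
\end{lemma}
\begin{proof}
Write an orbit of dimension $\mm(N)$ locally as $F\circ e^R$. The tangent vectors
at $R=0$ lie in $K$, are purely imaginary, and vanish in the first row and column.
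Hence their complex span has dimension $\mm(N)$ and projects injectively onto a
subspace $V\subset K'$. A curve in the orbit with tangent vector $\xi$ gives
$\nabla W(t\xi+o(t))=0$, whence $\nabla W_k(\xi)=0$. This polynomial identity
extends from the real tangent space to its complex span. By Euler's formula $W_k$
vanishes there too.
\end{proof}

\subsection{Ordering of the modes}

Let $p^k$ be the exact power of a prime $p$ dividing $N$. A {\bf $p$-mode} is a
mode in the $p$-primary part of $\Z_N^2$. Every mode is uniquely a sum
$u=\sum_pu_p$ of $p$-modes, and $\chi(u,v)=\prod_p\chi(u_p,v_p)$, where the factors
have coprime orders.

To a $p$-mode $(a,b)$ with $a$ of order $p^i$ and $b$ of order $p^{k-j}$ we attach
the {\bf interval} $[i,j]$; the condition $ab=0$ says that $i\le j$. For $p$-modes,
$\chi(u,v)\ne1$ iff the interval of $u$ lies strictly to the right of that of $v$.
We then write $u\succ v$. Since $u\succ v$ excludes $v\succ u$, any two modes
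satisfy
\begin{equation}\label{nores}
 \chi(u,v)\chi(v,u)=1\quad\Longrightarrow\quad\chi(u,v)=\chi(v,u)=1 .
\end{equation}

Let $\mathcal R_j$, $\mathcal L_i$ and $\mathcal Z_h$ be the sets of $p$-modes with
right end $j$, with left end $i$, and with interval $[h,h]$, respectively. For
$j<k$, $i>0$ and $0<h<k$,
\begin{equation}\label{sizes}
 |\mathcal R_j|=|\mathcal L_i|=\varphi(p^k),\qquad
 |\mathcal Z_h|=(1-\tfrac1p)\varphi(p^k)\ge\tfrac12\varphi(p^k).
\end{equation}
The number of $p$-modes is $D_p=p^k+k\varphi(p^k)$. With $D=\prod_pD_p$ we have
$\dd(F_N)=D-2N+1$.

\begin{lemma}\label{matching}
The pairs $u\succ v$ of $p$-modes can be given nonnegative masses so that each
nonzero $p$-mode lies in pairs of total mass $1$.
\end{lemma}
\begin{proof}
We need a fractional perfect matching in the graph of $\succ$ on the nonzero
$p$-modes. By the standard Hall--Tutte criterion, it suffices that every
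independent set has at least as many neighbours as elements. The intervals of such
a set intersect pairwise, so their largest left end $i$ does not exceed their
smallest right end $j$. Put $n=i+k-j\le k$. The set has at most
$p^n-1=\sum_{s=1}^n\varphi(p^s)$ elements. Its neighbours are the $n\varphi(p^k)$
modes with right end less than $i$ or left end greater than $j$.
\end{proof}

\section{Properties of the reduced potential}\label{s3}

Let $\Lambda\subset\Z_N^2$ be a subgroup with $\chi=1$ on $\Lambda\times\Lambda$,
and let $\C\Lambda\subset K$ be the span of the $e_u$, $u\in\Lambda$. For
$v\in\Z_N^2$ define the translations
\[
 S_ve_u=\chi(u,v)e_u,\qquad T_ve_u=\chi(v,u)e_u .
\]
For $f,f'\in\C\Lambda$ one has
\begin{equation}\label{rule}
 (e_vf)\star(e_{v'}f')=\chi(v',v)\,e_{v+v'}\,(T_{v'}f)(S_vf').
\end{equation}
Put
\[
 \gamma(s,t)=-\frac{(1-s)(1-t)}{1-st},\qquad
 \delta(s,t)=1-s+\gamma=t(1-s)+st\gamma,
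\]
with $\gamma(1,1)=\delta(1,1)=0$. Note that $\gamma(s^{-1},t^{-1})=-\gamma(s,t)$.
If $v$ is a mode, the operators $\gamma_v=\gamma(S_v,T_v)$ and
$\delta_v=\delta(S_v,T_v)$ are defined on $\C\Lambda$, by (\ref{nores}).

\begin{lemma}\label{kernel}
Every small $X\in\C\Lambda$ is a critical point of $\Phi$, and for every mode $v$
the vector $\xi_v=e_v\exp(\gamma_vX)$ lies in the kernel of $\Phi''(X)$.
Consequently $W$, $W'$ and $W''$ vanish on $\C\Lambda$.
\end{lemma}
\begin{proof}
At $R=X$, rule (\ref{rule}) gives $E_{e_vf}=e_vf\exp((1-S_v)X)$ for all
$v\in\Z_N^2$ and $f\in\C\Lambda$. Its mean equals that of $e_vf$: both vanish if
$v\notin\Lambda$, and $S_vX=X$ otherwise. So $X$ is critical.

For a mode $v$ we get $E_{\xi_v}=e_v\exp(\delta_vX)$. It is enough to test
(\ref{second}) on $\eta=e_{-v}f$, $f\in\C\Lambda$. By (\ref{rule}) and the
translation invariance of $\E$,
\[
 \E(E_{\xi_v}\star E_\eta)
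 =\E\big(f\exp((S_v^{-1}T_v^{-1}\delta_v+1-S_v^{-1})X)\big)
 =\E\big(f\exp(\gamma_vX)\big)=\E(\xi_v\eta).
\]
It follows that the derivative of $x\mapsto x+\rho(x)$ at $X$ sends $\pi\xi_v$ to
$\xi_v$. The vectors $\pi\xi_v=e_v+O(X)$ span $K$, so $W''(X)=0$.
\end{proof}

Now fix modes $v_1,v_2,v_3$ with sum in $\Lambda$. For $u\in\Lambda$ put
$s_i=\chi(u,v_i)$ and $t_i=\chi(v_i,u)$, so that $s_1s_2s_3=t_1t_2t_3=1$. Define
the following functions of $u$:
\begin{align*}
 P&=(1-s_1)(1-t_2)-s_1t_2(1-s_2)(1-t_1),\\
 Q&=(1-s_2)(1-t_1)-s_2t_1(1-s_1)(1-t_2),\\
 \Delta&=(1-s_1t_1)(1-s_2t_2)(1-s_1s_2t_1t_2).
\end{align*}

\begin{lemma}\label{coeff}
Let $W$ have order at least $n+3$, and let $u_1,\dots,u_n\in\Lambda$ satisfy
$u_1+\dots+u_n+v_1+v_2+v_3=0$. The derivative of $W$ at $0$ with respect to
$x_{u_1},\dots,x_{u_n},x_{v_1},x_{v_2},x_{v_3}$ vanishes if $\Delta(u_l)=0$ for
some $l$. Otherwise it equals
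\begin{equation}\label{square}
 \frac{\big(\kappa\prod P-\prod(-Q)\big)^2}{\kappa\prod\Delta},
 \qquad \kappa=\chi(v_1,v_2)\prod s_2t_1,
\end{equation}
where all products run over $u=u_1,\dots,u_n$.
\end{lemma}
\begin{proof}
We write the index $i$ for $v_i$, and $E_i$ for $E_{\xi_i}$. By (\ref{rule}),
$E_2\star E_1=E_\eta$ with
\[
 \eta=\chi(v_1,v_2)\,e_{v_1+v_2}\exp\big((T_1\delta_2+S_2\delta_1+S_1S_2-1)X\big),
\]
and $\E(E_\eta\star E_3)=\E(\eta\xi_3)$ by Lemma \ref{kernel}. So (\ref{third})
becomes
\begin{equation}\label{exact}
 \Phi'''(X)[\xi_1,\xi_2,\xi_3]=\E\Big(e_{v_1+v_2+v_3}\big(
 \chi(v_1,v_2)e^{\mu_1X}+\chi(v_2,v_1)e^{\mu_2X}-2e^{\mu_0X}\big)\Big).
\end{equation}
Here $\mu_0$ and $\mu_1$ multiply $e_u$ by
\[
 \mu_0=\gamma_1+\gamma_2+\gamma_3,\qquad
 \mu_1=t_1\delta_2+s_2\delta_1+s_1s_2-1+\gamma_3,
\]
and $\mu_2$ is $\mu_1$ with the indices $1,2$ exchanged. By the chain rule and
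Lemma \ref{kernel}, the left side of (\ref{exact}) is
$W'''(X)[\pi\xi_1,\pi\xi_2,\pi\xi_3]$. Since $W'''(X)=O(X^n)$, its part of degree
$n$ is unchanged when $\pi\xi_i$ is replaced by $e_{v_i}$. The required derivative
is therefore
\[
 \chi(v_1,v_2)\prod\mu_1+\chi(v_2,v_1)\prod\mu_2-2\prod\mu_0 .
\]
If $\Delta(u)=0$, then $(s_i,t_i)=(1,1)$ for some $i$ by (\ref{nores}), and
substitution gives $\mu_0=\mu_1=\mu_2=0$. If $\Delta(u)\neq0$, insert
$\delta_i=t_i(1-s_i)^2/(1-s_it_i)$ and $\gamma_3=-\gamma(s_1s_2,t_1t_2)$. Over a
common denominator this gives
\[
 \mu_0=-PQ/\Delta,\qquad \mu_1=s_2t_1P^2/\Delta,\qquad \mu_2=s_1t_2Q^2/\Delta .
\]
Finally, expanding $\chi(v_3,v_3)=1$ shows that
$\chi(v_2,v_1)\prod s_1t_2=\kappa^{-1}$.
\end{proof}

The orders $4$, $5$ and $6$ in the next three lemmas were observed in \cite{BB}.
They were established in \cite{HN}, where special cases of (\ref{square}) were
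computed by recursion. We need to know many monomials of the lowest degree, and we
derive everything from (\ref{square}).

\begin{lemma}\label{four}
\begin{description}
\item[a)] The order of $W$ is at least $4$. It is at least $5$ if $N$ has only two
prime divisors.
\item[b)] Let $v_0,\dots,v_3$ be modes with sum $0$, and put
$\chi_{ij}=\chi(v_i,v_j)$. If $\chi_{01}=1$ while
$\chi_{10},\chi_{20},\chi_{30},\chi_{02},\chi_{21}\ne1$, then
$x_{v_0}x_{v_1}x_{v_2}x_{v_3}$ occurs in $W_4$.
\end{description}
\end{lemma}
\begin{proof}
The order is at least $3$ by Lemma \ref{kernel}. For $n=0$ we have $\kappa=1$ by
(\ref{nores}), so $W_3=0$. For any four modes with sum $0$ take $n=1$, $u_1=v_0$
and $\Lambda=\langle v_0\rangle$. Then
\[
 -(\kappa P+Q)=\chi_{02}\chi_{10}(1-\chi_{01})(1-\chi_{12})(1-\chi_{20})
 +\chi_{21}^{-1}(1-\chi_{02})(1-\chi_{21})(1-\chi_{10}).
\]
In case b) exactly one summand is nonzero, and $\Delta\ne0$ by (\ref{nores}).

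Suppose that $N$ has two prime divisors and that one of the summands is nonzero.
Two of its three conditions $\chi_{ij}\neq1$ then hold at the same prime. At this
prime the components of $v_0,v_1,v_2$ form a chain $y\succ z\succ x$. The first
coordinate of $x+y+z$ has the same order as that of $y$, and the second has the
same order as that of $x$. So $x+y+z$ is not a mode, although it is a component of
$-v_3$. This contradiction gives $W_4=0$.
\end{proof}

Call two modes {\bf similar} if they have the same intervals at all primes.

\begin{lemma}\label{five}
Let $N=p^kq^l$. Take $p$-modes $y\succ z\succ x$ and $q$-modes $u\succ v$. Let
$\zeta\in\{0,u,v\}$, with $\zeta=0$ if $q=2$. Then $W_5$ contains a monomial whose
five modes are similar to $x+u$, $x+u$, $y+v$, $y+v$, $z+\zeta$.
\end{lemma}
\begin{proof}
Transposition reverses $\succ$, so we may assume $\zeta\in\{0,u\}$. Writing
$x=(a_x,b_x)$ and so on, put
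\[
 x'=(-a_x,-b_x-b_z),\qquad y'=(-a_y-a_z,-b_y),\qquad u'=-u-\zeta .
\]
These are similar to $x$, $y$ and $u$. Apply Lemma \ref{coeff} to
\[
 u_1=x+u,\quad u_2=x'+u',\quad v_1=y+v,\quad v_2=y'-v,\quad v_3=z+\zeta,
\]
with $\Lambda=\langle u_1,u_2\rangle$. For both $u_1$ and $u_2$ we have
$s_2=s_1^{-1}\ne1$, and $t_1t_2\ne1$ because $z\succ x,x'$. Thus $\Delta\ne0$,
$P=(1-s_1)(1-t_1t_2)\neq0$ and $Q=-s_2P$. Moreover $\chi(v_1,v_2)=1$ and
$\prod t_1=\chi(y,z)^{-1}$. Hence
\[
 \kappa\prod P-\prod(-Q)=\big(\chi(y,z)^{-1}-1\big)\prod s_2P\ne0 .
\]
\end{proof}

For $N=pq$ the nontrivial modes form two sets of size $(p-1)(q-1)$. The set
$\mathcal A$ consists of the $(a,b)$ with $a$ of order $p$ and $b$ of order $q$,
and $\mathcal B$ is its transpose. Accordingly $K'=A\oplus B$. We denote the
coordinates on $A$ by $x_u$ and those on $B$ by $y_v$.

\begin{lemma}\label{six}
Let $N=pq$ with distinct odd primes $p,q$.
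\begin{description}
\item[a)] $W$ has order $6$. The form $W_6(x,y)$ has bidegree $(3,3)$ and is
translation invariant in $x$ and in $y$ separately.
\item[b)] For $v\in\mathcal B$, the coefficient $C_v(x)$ of $y_v^2y_{-2v}$ in $W_6$
is a cubic form with no critical point in $A\setminus\{0\}$. The same holds on $B$
for the coefficient $C_u(y)$ of $x_u^2x_{-2u}$, $u\in\mathcal A$.
\end{description}
\end{lemma}
\begin{proof}
By Lemma \ref{kernel}, $W$, $W'$ and $W''$ vanish on $A$ and on $B$. So every
monomial of $W$ has degree at least $3$ in each of $x$ and $y$. The subgroups
generated by $\mathcal A$ and $\mathcal B$ meet only in $0$, so the modes of each
kind sum to $0$ separately. Thus a) follows from b), and by transposition it is
enough to treat $C_v$.

Take $v_1=v_2=v$, $v_3=-2v$, and $u_1,u_2,u_3\in\mathcal A$ with sum $0$. Then
$\kappa=1$ and $P=Q=(1-s)(1-t)(1-st)$, where $s=\chi(u,v)$ has order $p$ and
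$t=\chi(v,u)$ has order $q$. So (\ref{square}) equals
\[
 4\lambda(u_1)\lambda(u_2)\lambda(u_3),\qquad
 \lambda(u)=\frac{(1-s)^2(1-t)^2}{1-s^2t^2}\ne0 .
\]
After the invertible substitution $\xi=\sum_u\lambda(u)x_ue_u$, the form $C_v$ is
therefore a nonzero multiple of $\E\xi^3$.

The space $A$ is that of the $p\times q$ arrays with zero row and column sums. A
critical point of $\E\xi^3$ on it satisfies
\[
 \xi_{ij}^2-\xi_{ij'}^2-\xi_{i'j}^2+\xi_{i'j'}^2=0\qquad\mbox{for all }i,i',j,j'.
\]
All these conditions are homogeneous with integer coefficients. If they have a
nonzero solution, they have one in a number field. Scale it to be integral, with a
unit entry, at a prime above $2$, and reduce modulo this prime. In characteristic
$2$ the equations give $\xi_{ij}+\xi_{ij'}+\xi_{i'j}+\xi_{i'j'}=0$. Summing over
$i'$ and $j'$ we get $pq\,\xi_{ij}=0$. As $pq$ is odd, the reduced array vanishes,
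a contradiction.
\end{proof}

\begin{lemma}\label{eight}
If $N=2p$ with a prime $p\ge7$, the order of $W$ is at most $8$.
\end{lemma}

This is proved in Appendix \ref{app}.

\section{Weights attached to a linear subspace}\label{s4}

The space $V$ of Lemma \ref{tangent} need not be spanned by coordinate vectors.
The next lemma replaces it by weights on the coordinates. Its proof adapts Kempf's
uniqueness argument \cite{Ke}. That argument was combined with multiplicity free
symmetry groups in \cite{MS}, and related weights were used to study linear
subspaces of hypersurfaces in \cite{De,KP}.

\begin{lemma}\label{weights}
Let a finite group act diagonally on $\C^n$ by pairwise distinct characters, and
let $V\subset\C^n$ be any subspace of codimension $c$. There are numbers
$\nu(1),\dots,\nu(n)\in[0,1]$ with sum $c$ and the following property. For every
$e\geq1$, each monomial $x_{i_1}\cdots x_{i_k}$ of each invariant polynomial in
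$I(V)^e$ satisfies $\nu(i_1)+\dots+\nu(i_k)\ge e$.
\end{lemma}
\begin{proof}
Consider bases $\ell_1,\dots,\ell_n$ of the linear forms, with weights
$\nu_i\in[0,1]$ of sum $c$. Call a weighted basis admissible if, for all $e$, every
invariant polynomial in $I(V)^e$ is a combination of monomials in the $\ell_i$ of
weight at least $e$. One exists: give weight $1$ to a basis of the forms vanishing
on $V$, and complete it by forms of weight $0$.

Both admissibility and $\sum\nu_i^2$ depend only on the filtration
$\mathcal F^t={\rm span}\{\ell_i:\nu_i\ge t\}$. Every filtration comes from an
orthonormal basis, and admissibility is a closed condition. By compactness some
admissible filtration minimizes $\sum\nu_i^2$.

The minimizer is unique. Indeed, any two flags have a common adapted basis, so two
minimizers are given by weights $\nu,\nu'$ on the same basis. Then $(\nu+\nu')/2$
is admissible, and strict convexity forces $\nu=\nu'$. The group preserves
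admissibility, so it preserves each space $\mathcal F^t$ of the minimizer. Since
the characters are distinct, these spaces are spanned by coordinates, and we can
take $\ell_i=x_i$.
\end{proof}

\section{The dimension of orbits through a Fourier matrix}\label{s5}

\subsection{Statement of the main results}

\begin{theorem}\label{main}
\begin{description}
\item[a)] $\mm(pq)=(p-1)(q-1)=\frac12\dd(F_{pq})$ for distinct odd primes $p,q$.
\item[b)] $\mm(2\cdot3^k)=(4k-1)3^{k-1}+1$ for $k\ge1$.
\item[c)] $\mm(12)=13$, $\mm(24)=37$ and $\mm(36)=73$.
\end{description}
\end{theorem}

\begin{theorem}\label{gap}
Let $N\ne6$ have $r\ge2$ distinct prime divisors. Then
\[
 \mm(N)<\tfrac45\,\dd(F_N)\qquad\mbox{and}\qquad
 \mm(N)\le\Big(\tfrac12+2\big(\tfrac23\big)^r\Big)\dd(F_N).
\]
\end{theorem}

Two facts about particular sizes are quoted from the literature. The lower bounds
in Theorem \ref{main} b), c) use $\mm(6)=4$. The case $N=10$ of Theorem \ref{gap}
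uses a computer calculation from \cite{BB}, stated in Section \ref{s2p}. The lower
bounds are proved in Section \ref{s6}, and the upper bounds below.

\subsection{A product of two odd primes}

Put $n=(p-1)(q-1)$ and take $V\subset A\oplus B$ from Lemma \ref{tangent}. Let
$V_A=V\cap A$, and let $V_B$ be the projection of $V$ to $B$. Their dimensions
$\alpha$ and $\beta$ add up to $\mm(pq)$. For $x\in V_A$ and $(x',y)\in V$ we have
$\nabla W_6(x+\epsilon x',\epsilon y)=0$. Each partial derivative is homogeneous in
$y$. Dividing it by a power of $\epsilon$ and letting $\epsilon\to0$, we find that
\[
 \nabla W_6=0\quad\mbox{on }V_A\oplus V_B .
\]
Suppose that $\alpha+\beta>n$. Then $\alpha,\beta>0$. The situation is now
symmetric in $A$ and $B$, so we may assume $\beta>n/2$. Let $\nu_A$ and $\nu_B$ be
the weights of Lemma \ref{weights} for $V_A\subset A$ and $V_B\subset B$, with
respect to the translations.

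Fix $u\in\mathcal A$. The cubic $C_u$ cannot vanish on $V_B$. Otherwise its
$n-\beta<\beta$ derivatives transverse to $V_B$ would have a common nonzero root in
$V_B$, contrary to Lemma \ref{six} b). Choose $y\in V_B$ with $C_u(y)\ne0$. Then
$W_6(\cdot,y)$ is an invariant polynomial in $I(V_A)^2$ which contains
$x_u^2x_{-2u}$. So $2\nu_A(u)+\nu_A(-2u)\ge2$, and summing over $u$ gives
\begin{equation}\label{A}
 3(n-\alpha)\ge2n .
\end{equation}

Now fix $x\in V_A\setminus\{0\}$. For each $v\in\mathcal B$, Lemma \ref{six} b)
gives a $u$ with $\partial C_v/\partial x_u\neq0$ at $x$. Then
$(\partial W_6/\partial x_u)(x,\cdot)$ is an invariant polynomial in $I(V_B)$ which
contains $y_v^2y_{-2v}$. So $2\nu_B(v)+\nu_B(-2v)\ge1$, and
\begin{equation}\label{B}
 3(n-\beta)\ge n .
\end{equation}
Adding (\ref{A}) and (\ref{B}) yields $\alpha+\beta\le n$, a contradiction. Hence
$\mm(pq)\le n=\frac12\dd(F_{pq})$.\hfill$\blacksquare$

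\subsection{Twice a prime}\label{s2p}

From now on we write $d=\dd(F_N)$ and $c=d-\mm(N)$. Lemmas \ref{tangent} and
\ref{weights} give weights $\nu\ge0$ on the modes, zero on the trivial ones, such
that
\begin{equation}\label{LP}
 \sum_u\nu(u)=c,\qquad \nu(u_1)+\dots+\nu(u_k)\ge2
\end{equation}
for every monomial $x_{u_1}\cdots x_{u_k}$ of the lowest degree $k$ in $W$.

For $N=2p$ the dilations and transposition act transitively on the nontrivial
modes. Averaging (\ref{LP}) over the images of one monomial gives $kc\ge2d$. For
$p\ge7$, Lemma \ref{eight} yields $c\ge d/4$.

For $N=10$ it was computed in \cite[Section 7]{BB}, see also \cite{Be}, that the
consistency conditions of the power series expansion around $F_{10}$ fail at order
$11$. That is, not every solution of the linearized equations extends to a solution
through order $11$. This gives $k\le12$, and so $c\ge2=d/4$. In both cases
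$\mm(2p)\le\frac34d$.\hfill$\blacksquare$
\medskip

In the two remaining cases we use only the monomials constructed in Lemmas
\ref{four} b) and \ref{five}. Both collections are preserved by the maps
$(a,b)\mapsto(\lambda a,\lambda'b)$ with $\lambda,\lambda'\in\Z_N^*$, whose orbits
are the similarity classes. After averaging over these maps, $\nu$ is constant on
similarity classes and (\ref{LP}) still holds for these monomials. We assume this
below.

\subsection{Two primes, one of them repeated}

Let $N=p^kq^l$ with $k\ge2$ and $l\ge1$. In the notation of Lemma \ref{five},
\[
 2\nu(x+u)+\nu(z+\zeta)+2\nu(y+v)\ge2 .
\]
Write $\nu(\mathcal X)$ for the total weight of a set $\mathcal X$. Averaging over
$x,y,z$ and using (\ref{sizes}), we obtain for each triple $0\le j<h<i\le k$
\begin{equation}\label{triple}
 \nu(\mathcal R_j+u)+\nu(\mathcal Z_h+\zeta)+\nu(\mathcal L_i+v)\ge\varphi(p^k).
\end{equation}

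\begin{lemma}\label{packing}
\begin{description}
\item[a)] If $l=1$, and $q=2$ or $k\le3$, then $c\ge(k-1)\varphi(N)$.
\item[b)] If $q$ is odd, then $3c\ge(k+1)\,l\,\varphi(N)$.
\item[c)] If $q$ is odd, then $3c\ge(k-1)\varphi(p^k)(D_q-1)$.
\end{description}
\end{lemma}
\begin{proof}
We add up instances of (\ref{triple}). The $k-1$ triples $(h-1,h,h+1)$ will be
called consecutive.

a) Use the consecutive triples and $q-1$ disjoint pairs $u\succ v$. If $q=2$, take
$\zeta=0$. If $q$ is odd, take $\zeta=v$ for $h=1$ and $\zeta=u$ for $h=2$. All the
sets which occur are disjoint.

b) For $1\le i\le l$, pair the $q$-modes with left end $i$ bijectively with those
with right end $i-1$. This gives $l\varphi(q^l)$ pairs, and each $q$-mode occurs at
most once as $u$ and at most once as $v$. Take $\zeta=u$. Use the consecutive
triples together with $(0,1,k)$ and $(0,k-1,k)$, keeping repetitions when $k=2$. In
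these $k+1$ triples a $p$-mode is counted three times if its interval is a point,
and at most twice otherwise. So every mode is counted at most three times.

c) Use the consecutive triples and the pairs $u\succ v$ with the masses of Lemma
\ref{matching}, which sum to $(D_q-1)/2$. Divide each mass equally between
$\zeta=u$ and $\zeta=v$. Every mode is counted with mass at most $1$ in the outer
terms of (\ref{triple}) and at most $\frac12$ in the middle one.
\end{proof}

For $N=2\cdot3^k$ we have $d=(6k-3)3^{k-1}+1$, and a) gives $c\ge(2k-2)3^{k-1}$;
this is trivially true for $k=1$ as well. For $N=12,24,36$ we have $d=17,53,97$,
and a), b) give $c\ge4,16,24$. These are the upper bounds in Theorem \ref{main}
b), c).

It remains to check that $5c>d$. Put $\bar p=p/(p-1)$, $\bar q=q/(q-1)$ and
$\epsilon=1/\varphi(N)\le\frac14$. Then
\[
 \epsilon d=kl+k\bar q+\bar p\,(l-\bar q)+\epsilon .
\]
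Let $l=1$. Since $\epsilon<(\bar p-1)(\bar q-1)$, we have
$\epsilon d<k+1+(k-1)\bar q$. The right side is at most $5(k-1)$, which settles the
cases covered by a). For odd $q$ and $k\ge4$ it is at most $\frac{10}3(k-1)$, and
c) applies, with $D_q-1=2(q-1)$.

Let $k,l\ge2$, and label the primes so that $q>p$. Then
$\epsilon d\le(k+2)l+(k-2)\bar q+\epsilon$, and b) gives
\[
 \epsilon(5c-d)\ge\tfrac13(2k-1)l-(k-2)\bar q-\epsilon .
\]
If $q^l\ne9$, then $\bar q\le2l/3$ and this is at least $l-\epsilon>0$. If $q^l=9$,
it equals $(14-k)/6-\epsilon$, which is positive for $k\le12$. Finally, for
$N=9\cdot2^k$ with $k>12$ we have $D_q=21$, and c) gives
$5c\ge\frac{100}3(k-1)2^{k-1}>21(k+2)2^{k-1}=D>d$.\hfill$\blacksquare$

\subsection{Three or more primes}

Fix the masses of Lemma \ref{matching} at every prime. A {\bf cube} consists of a
set $J$ of prime divisors of $N$ and a pair $u_p^+\succ u_p^-$ for each $p\in J$.
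Its mass is the product of the masses of these pairs. Its vertices are the modes
\[
 u^I=\sum_{p\in I}u_p^++\sum_{p\in J\setminus I}u_p^-,\qquad I\subset J .
\]
Each mode is a vertex of cubes of total mass $1$, and all cubes together have mass
$\prod_p\frac12(D_p+1)$. Note that $\chi(u^I,u^{I'})=1$ iff $I\subset I'$.

Let $n=|J|\ge3$. For distinct $p_1,p_2,p_3\in J\setminus I$ take the four vertices
indexed by
\[
 I\cup\{p_1\},\quad I\cup\{p_1,p_3\},\quad I\cup\{p_2,p_3\},\quad I\cup\{p_2\}.
\]
Each $u_p^\pm$ occurs in an even number of them. Changing the signs of some
components, we obtain similar modes $v_0,\dots,v_3$ with sum $0$, to which Lemma
\ref{four} b) applies. Let $\nu_j$ be the mean weight of the vertices with $|I|=j$.
Averaging (\ref{LP}) over the permutations of $J$ gives
\[
 \nu_j+\nu_{j+1}\ge1\qquad(1\le j\le n-2).
\]
Multiply these inequalities by $\binom{n-1}{j}-(-1)^j\ge0$ and add them. Each
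$\nu_j$ receives a coefficient of at most $\binom nj$. Hence the total weight of
the vertices is at least $2^{n-1}-1$ for odd $n$, and at least $2^{n-1}-2$ for even
$n$.

The bound $2^{n-1}-2$ holds trivially for $n\le2$ too. Summing over all cubes with
their masses, and using $D_p\ge3$, we get
\[
 c\ \ge\ \tfrac12D-2\prod_p\tfrac12(D_p+1)\ \ge\
 \Big(\tfrac12-2\big(\tfrac23\big)^r\Big)D .
\]
Since $D\ge d$ and $c\ge0$, the second inequality of Theorem \ref{gap} follows.
(For $r=2$ it is weaker than (\ref{defect}).)

For $n\ge3$ the weight of the vertices is also at least $\frac38\,2^n$. So
$c\ge\frac38M$, where $M$ is the number of modes with at least three nonzero
components, and it suffices to show that $M>\frac8{15}d$. We have
$M\ge D\prod(1-1/D_p)$, with the product over the three largest $D_p$. The prime
powers $2,3,4,5$ give $D_p=3,5,8,9$, and all others give $D_p\ge13$. Unless both
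$3$ and $5$ are among the three values, the product is at least
\[
 \min\big(\tfrac23\cdot\tfrac89\cdot\tfrac{12}{13},\
 \tfrac45\cdot\tfrac78\cdot\tfrac89\big)>\tfrac8{15}.
\]
In the excluded case $N=6q^l$, and $M=\frac8{15}(D-15)>\frac8{15}d$. This completes
the proof of Theorem \ref{gap}.\hfill$\blacksquare$

\subsection{Some special cases}

Table \ref{tab} compares the defect with the upper bounds just proved and with the
lower bound $\lb(N)$ of the next section. The column $N=18$ shows that the constant
$\frac45$ in Theorem \ref{gap} cannot be lowered below $\frac{11}{14}$.

\begin{table}[ht]
\caption{Bounds for $\mm(N)$. Exact values are in bold.}\label{tab}
\smallskip\centering\small
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$N$&10&12&14&15&18&20&21&24&30&35&36&54\\ \hline\hline
$\dd(F_N)$&8&17&12&16&28&33&24&53&76&48&97&136\\ \hline
upper&6&\bf13&9&\bf8&\bf22&25&\bf12&\bf37&52&\bf24&\bf73&\bf100\\ \hline
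$\lb(N)$&4&\bf13&6&\bf8&\bf22&17&\bf12&\bf37&40&\bf24&\bf73&\bf100\\ \hline
\end{tabular}
\end{table}

\section{Orbits attaining the bounds}\label{s6}

The orbits we need come from the generalized tensor product of Di\c{t}\u{a}
\cite{Di} and of Hosoya and Suzuki \cite{HS}; the construction is not new. One of
its ingredients is the equality $\mm(6)=4$. By \cite{BZ6}, the complexified
Hadamard equations have a four dimensional component through $F_6$. It is smooth
there because $\dd(F_6)=4$, so its unimodular points near $F_6$ form a real
four dimensional manifold. A chart of this manifold is given in \cite{CT}.

\begin{theorem}
For $N=\prod_pp^{k_p}$,
\[
 \mm(N)\ \ge\ \lb(N):=N\Big(\sum_pk_p\big(1-\tfrac1p\big)
 +\tfrac13\min(k_2,k_3)-1\Big)+1 .
\]
\end{theorem}
\begin{proof}
Let $N=N_1N_2$. Write $i=i_1+N_1i_2$ and $j=N_2j_1+j_2$, with $0\le i_s,j_s<N_s$.
Choose $N_2$ matrices $G^{(j_2)}$ in a smooth orbit through $F_{N_1}$, and $N_1$
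matrices $H^{(i_1)}$ in a smooth orbit through $F_{N_2}$. Choose also a dephased
$N_1\times N_2$ matrix $\theta$ with unimodular entries, and put
\[
 H_{ij}=G^{(j_2)}_{i_1j_1}\,\theta_{i_1j_2}\,H^{(i_1)}_{i_2j_2}.
\]
Summing first over $j_1$ and then over $j_2$ shows that the rows of $H$ are
orthogonal. The matrix $H$ is dephased. It equals $F_N$ when the factors are
Fourier matrices and $\theta_{i_1j_2}=\omega^{i_1j_2}$. All the data are recovered
smoothly from the entries with $i_2=0$ or $j_1=0$. Hence
\[
 \mm(N)\ge N_2\,\mm(N_1)+N_1\,\mm(N_2)+(N_1-1)(N_2-1).
\]
In terms of $\psi(N)=(\mm(N)+N-1)/N$ this reads
$\psi(N_1N_2)\ge\psi(N_1)+\psi(N_2)$. Now factor $N$ into $\min(k_2,k_3)$ sixes and
into primes, and use $\psi(p)=1-\frac1p$ and
$\psi(6)=\frac32=\psi(2)+\psi(3)+\frac13$.
\end{proof}

For each $N$ in Theorem \ref{main} the stated value equals $\lb(N)$. That theorem
is therefore proved.

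\section{Conclusions}\label{s7}

The equality $\mm(N)=\lb(N)$ was known for prime powers and for $N=6$, where both
sides equal the defect. We have extended it to all products of two odd primes, to
all $N=2\cdot3^k$, and to $N=12,24,36$. We conjecture that it holds for every $N$,
but we have not proved this, and the smallest undecided size is $10$. For $N$ with
many prime divisors our bound is still of the order of the defect, which is much
larger than $\lb(N)$.

The proofs use the linearity of the tangent space of an orbit at $F_N$. They do not
bound the dimension of components of the set of Hadamard matrices which are
singular at $F_N$. Whether such a component can have dimension greater than
$\mm(N)$ remains open.

\appendix
\section{Proof of Lemma \ref{eight}}\label{app}

Suppose that $W$ has order at least $9$. For $R=x+\rho(x)$ we then have
$[H^{-1}]_{ji}=1/(NH_{ij})+O(x^8)$. Therefore
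\begin{equation}\label{rows}
 \sum_j\omega^{-bj}e^{R(i,j)-R(i+b,j)}=O(x^8)\qquad(b\ne0).
\end{equation}

Let $u=(2,p)$, $v=(p,2)$ and $\Lambda=\langle u\rangle$. Elements of $\C\Lambda$
are the functions of $i\bmod p$ and $j\bmod2$. The operators $S=S_v$ and $T=T_v$
are the shifts $i\mapsto i+2$ and $j\mapsto j+p$. Take $X$ in the span of $e_u$ and
$e_{-3u}$, so that $TX=-X$, and put $x=X+y\,\pi\xi_v$ with a scalar $y$. The
translation by $(p,2)$ fixes $\C\Lambda$ and multiplies $e_v$ by a primitive $N$-th
root of unity. Since $\rho$ commutes with it,
\[
 e^R=e^X\big(1+y\,e_v\,g+y^2e_{2v}\,h+y^3e_{3v}\,f+\dots\big),
 \qquad g,h,f\in\C\Lambda .
\]
By Lemma \ref{kernel}, $g=\exp(2\tau(S)X)$, where $\tau(s)=(s-1)/(s+1)$.

Write $g_n=S^ng$, and similarly for $h$, $f$, and for $G$, $\theta$ below. Put
$Z_n=\exp(X-S^nX)$. Then $T$ inverts each $g_n$ and each $Z_n$, and
\[
 Z_n^{-2}=g_0\,g_1^2\cdots g_{n-1}^2\,g_n .
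\]
Take the coefficient of $y^n$ in (\ref{rows}) for $b=2n$ and for $b=2n+p$. These
are the two Fourier coefficients in $j$ of one element of $\C\Lambda$. For $n=2$
and $n=3$ we obtain
\begin{align}
 &Z_2(h_0-h_2+g_2^2)-T(Z_2g_0g_2)\equiv0,\label{n2}\\
 &Z_3\big(f_0+g_0(g_3^2-h_3)\big)
 +T\Big(Z_3\big(-f_3+g_3(2h_3-h_0-g_3^2)\big)\Big)\equiv0,\label{n3}
\end{align}
where $\equiv$ means equality up to $O(X^5)$.

Since $T(Z_2g_0g_2)=Z_2g_1^2$, equation (\ref{n2}) says that
$(S^2-1)h\equiv(S-1)Sg^2$. This determines $h$ up to a function of $j$ alone. The
function $e_{2v}$ also depends on $j$ alone, and rescaling the columns of $e^R$
does not affect (\ref{rows}). We may therefore assume that
\[
 h\equiv S(1+S)^{-1}g^2,\qquad\mbox{that is,}\qquad g_n^2\equiv h_{n-1}+h_n .
\]

Let $G=\exp(2\tau(S^3)X)$ and $\theta=g/G$. Then $G_0G_3=Z_3^{-2}$, so $T$ carries
$1/(Z_3G_0)$ to $1/(Z_3G_3)$. Multiply (\ref{n3}) by $1/(Z_3G_0)$ and take the
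mean. The terms with $f$ cancel, and we are left with
\[
 0\equiv\E\big(\theta_0(g_3^2-h_3)+\theta_3(2h_3-h_0-g_3^2)\big)
 \equiv\E\big(\theta\,(h_2+h_0-h_{-1}-h_{-3})\big).
\]
Here
\[
 h_2+h_0-h_{-1}-h_{-3}\equiv\big(2\tau(S)+S^2-S^{-2}-S+S^{-1}\big)g^2 .
\]
The identity $\theta_0\theta_3g_1^2g_2^2=1$ gives $\theta_0g_2^2=T(\theta_3g_1^2)$
and $\theta_0g_1^2=T(\theta_3g_2^2)$. Hence $\E(\theta g_n^2)=\E(\theta g_{-n}^2)$
for $n=1,2$, and
\begin{equation}\label{obs}
 \E\big(\theta\,\tau(S)g^2\big)\equiv0 .
\end{equation}

Put $\sigma(s)=s-1+s^{-1}$. Then $\theta=e^Y$ and $g^2=e^{-\sigma(S)Y}$, where
$Y=-4\tau(S)\sigma(S)^{-1}X$. The map $X\mapsto Y$ is invertible on the span of
$e_u$ and $e_{-3u}$, so we can write $Y=w\,e_u+w'e_{-3u}$ with free $w,w'$. Let
$s=\omega^4$, $\tau_n=\tau(s^n)$ and $\sigma_n=\sigma(s^n)$. Six times the
coefficient of $w^3w'$ in (\ref{obs}) is
\[
 \sum_{n=0}^3\binom3n(-\sigma_1)^n(\tau_n-\sigma_3\tau_{n-3})
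 =3\sigma_1(\sigma_1\sigma_3-1)\tau_1+3\sigma_1(\sigma_1-\sigma_3)\tau_2
 +(\sigma_3-\sigma_1^3)\tau_3 .
\]
With $z=s+s^{-1}$ we have $\sigma_1=z-1$, $\sigma_3=z^3-3z-1$,
$\tau_2=\tau_1(z+2)/z$ and $\tau_3=\tau_1(z+1)/(z-1)$. The expression becomes
\[
 3\tau_1\,\frac{(z-2)^3(z+1)(z^2+z-1)}{z-1}.
\]
It vanishes only if $s^3=1$ or $s^5=1$. But $s$ has order $p\ge7$, which
contradicts (\ref{obs}).\hfill$\blacksquare$

\end{document}
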